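\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=24mm]{geometry}
\usepackage[hidelinks]{hyperref}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\ran}{\operatorname{ran}}\newcommand{\rank}{\operatorname{rank}}
\newcommand{\tr}{\operatorname{tr}}\newcommand{\spn}{\operatorname{span}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Tp}{T_{\rm pin}}
\newcommand{\cB}{\mathcal B}\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}\newcommand{\cS}{\mathcal S}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[Realization of real biharmonic point interactions]{Scalar realization of all real biharmonic point interactions: attractive sites and the Hessian minimum}
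\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 47A55, 35J40; Secondary 47B25}
\keywords{Biharmonic operator, point interaction, norm resolvent convergence, Friedrichs extension, Hardy inequality}

\begin{document}

\begin{abstract}
A point interaction of the planar biharmonic operator is a norm resolvent
limit of colliding scalar sites if and only if it commutes with complex
conjugation. Fourteen sites always suffice, the approximants have a common
lower bound, and the sites can be replaced by smooth bumps of any fixed
profile. Except for nonnegative monopoles, the least number of attractive
sites in such a stable approximation is the rank of the resolvent difference
with the point pin. We also show that two independent Hessian channels need
exactly six sites: four repulsive and two attractive sites activate them, and
no stable five-site family does, whatever its geometry and scales.
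These results answer two questions left open by Tokmagambetov.
\end{abstract}
\maketitle

\section{Introduction}
A \emph{scalar model} is the operator in $L^2(\R^2)$ with form
\[
 \|\Delta u\|_2^2+\sum_{j=1}^N\alpha_j|u(x_j)|^2,
 \qquad u\in H^2(\R^2),\quad\alpha_j\in\R\setminus\{0\}.
\]
The site $x_j$ is attractive if $\alpha_j<0$ and repulsive otherwise.
A \emph{point interaction} is a self-adjoint extension of
$\Delta^2|_{C_c^\infty(\R^2\setminus\{0\})}$. It is \emph{real} if it commutes
with complex conjugation. A \emph{stable realization} of an operator $H$ is a
sequence of scalar models, uniformly bounded below, which converges to $H$ in
norm resolvent sense while all sites tend to the origin. We determine which
operators have one and estimate the number of sites it takes.

\paragraph{Extension theory and known site counts.}
Point interactions have six channels: a monopole, two dipoles and three
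Hessians \cite{KP}. The real ones form a manifold of dimension $21$.
The realization problem is due to Tokmagambetov \cite{T}, who found stable
realizations of several families with at most three active channels. One of
them activates both traceless Hessians with nine sites, three of them
attractive. In the other direction, \cite{T} shows that two Hessians need five
sites, and that six channels need seven sites, with five attractive ones in the
stable case. That paper leaves open the exact counts for two Hessians and
the realizability of general real six-channel interactions.

\paragraph{Approximation precedents.}
Tuned collisions of delta sites go back to Cheon and Shigehara \cite{CS}, and
their norm resolvent convergence to Exner, Neidhardt and Zagrebnov \cite{ENZ}.
The nearest analogue of our classification concerns quantum graphs.
Exner and Turek \cite{ET} approximated generic time-reversal invariant vertex
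couplings by delta couplings on graphs with added edges, and Cheon, Exner and
Turek \cite{CET} reached all couplings by allowing vector potentials.
From \cite{T} we take the inertia test for stability, the smoothing argument
and the idea of collapsing clusters before merging them.

\paragraph{Main results.}
Let $H_{\rm pin}$ have the form $\|\Delta u\|_2^2$ on $\{u\in H^2:u(0)=0\}$, and put
\[
 \kappa(H)=\rank\bigl((H+i)^{-1}-(H_{\rm pin}+i)^{-1}\bigr)\in\{0,\dots,6\}.
\]
\begin{enumerate}
\item By Theorem~\ref{thm:main}, every real point interaction has a stable
realization with at most fourteen sites, and one by smooth potentials.
No other operator is such a limit.
\item By Theorem~\ref{thm:counts}, the least number of attractive sites is
$\kappa(H)$, unless $H$ is a nonnegative monopole. The theorem also gives the
exact total number of sites when $\kappa(H)=1$ or no Hessian is active.
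\item By Theorems~\ref{thm:six} and \ref{thm:five}, the minimal counts for two
independent Hessians are six sites and two attractive sites.
\end{enumerate}
Table~\ref{tab} compares the counts with those of \cite{T}. We do not find the
least number of sites that serves for all real interactions. It lies between
nine and fourteen.

\begin{table}[ht]
\caption{Least counts in a stable realization.}\label{tab}
\centering\small
\begin{tabular}{lcc}
\hline
Target and quantity & In \cite{T} & Here\\
\hline
Two Hessians, sites & $5$ to $9$ & $6$\\
Two Hessians, attractive sites & $2$ or $3$ & $2$\\
Any real six-channel interaction, sites & $\ge7$, existence open & $8$ to $14$\\
Generic real interaction ($\kappa=6$), sites & $\ge7$, existence open & $9$ to $14$\\
Generic real interaction, attractive sites & $\ge5$, existence open & $6$\\
\hline
\end{tabular}
\end{table}

\paragraph{Scope and organization.}
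The lower bounds allow arbitrary geometries and collision scales.
The constructions use iterated limits and give no convergence rates.
Section~\ref{sec:signs} counts signs, Section~\ref{sec:real} proves the
classification, and Section~\ref{sec:hess} is devoted to two Hessians.

\section{Stability and sign obstructions}\label{sec:signs}

\subsection{Model and normalization}
Fix $\lambda>0$. Let $R_0=(\Delta^2+\lambda)^{-1}$, let $G$ denote both its
convolution kernel and the radial profile of that kernel, and put $g=G(0)$,
$c_0=1/(8\pi)$ and $\phi(x)=|x|^2\log|x|$. The Bessel series for $G$
\cite[Lemma~2.1 and its proof]{T} gives
\begin{equation}\label{eq:G}
 G(sx)=g+c_0s^2\bigl(k_s(x)-L_s|x|^2\bigr),\qquad
 k_s=(1+\eta_s)\phi+\tilde\eta_s .
\end{equation}
Here $L_s-\log(1/s)$ is a constant, and $\eta_s,\tilde\eta_s$ are smooth and
$O(s^2)$ in $C^\infty_{\rm loc}$ as $s\downarrow0$.

Pairings are bilinear, distributions are real unless stated otherwise, and
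$\|\cdot\|$ is the $H^{-4}$ norm. Write $M(v,w)=\ip v{G*w}$ whenever this is
defined, for instance when the supports are disjoint. The elements of $H^{-4}$
supported at the origin form the six-dimensional space $\cJ$ of
\[
 w=a\delta-d\cdot\nabla\delta+\sigma:\nabla^2\delta,\qquad \sigma=\sigma(w)=\sigma^T .
\]
A \emph{pure dipole} is a nonzero multiple of some $d_e=-\partial_e\delta$, $|e|=1$.

If $Q$ is a nondegenerate symmetric form on a finite-dimensional space
$\cE\subset H^{-4}$, define $Q^{-1}:H^4\to\cE$ by $Q(Q^{-1}F,v)=\ip vF$.
The inverse of an orthogonal sum of forms is the sum of their inverses.
We call $T:H^4\to H^{-4}$ the \emph{tensor} of $H$ if
\[
 (H+\lambda)^{-1}=R_0-R_0TR_0 .
\]
Norm convergence of tensors is equivalent to norm resolvent convergence.
By Krein's formula \cite[Theorem~2.1]{Pos}, a scalar model has tensor
$Q^{-1}$, where
\[
 Q(c,c')=\sum_jb_jc_jc_j'+M(c,c'),\qquad b_j=1/\alpha_j,
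\]
on the space of \emph{charges} $c=\sum c_j\delta_{x_j}$. If $Q$ is
nondegenerate and $p$ sites are attractive, then \cite[Theorem~5.1]{T} states that
\begin{equation}\label{eq:inertia}
 \#\{\text{eigenvalues below }-\lambda\}=p-n_-(Q).
\end{equation}

The pin has tensor $\Tp=g^{-1}\delta\otimes\delta$. A real point interaction
with $-\lambda$ in its resolvent set has a real symmetric tensor $T$ with range
in $\cJ$. This range, the \emph{active space}, does not depend on $\lambda$
\cite[Theorem~C.1]{T}. We write
\begin{equation}\label{eq:WB}
 T=\Tp+\cB^{-1},
\end{equation}
where $\cB$ is a nondegenerate form on $W=\ran(T-\Tp)$. The rank of a resolvent
difference is the same at all common resolvent points, so $\dim W=\kappa(H)$.
The number of independent Hessians is $r(H)=\dim\sigma(W)=\dim\sigma(\ran T)$.
We call $H$ a \emph{monopole} if $\ran T\subset\R\delta$. The monopoles are the
pin and the operators with form $\|\Delta u\|_2^2+\alpha|u(0)|^2$, $\alpha\in\R$.

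Since $\cJ\cap H^{-2}=\R\delta$, the pin is the Friedrichs extension.
Every point interaction is bounded below, because the deficiency indices are
finite. Among positive extensions the Friedrichs extension has the smallest
inverse \cite{AS}. Hence $\cB$ is negative definite whenever $-\lambda$ lies
below the spectrum of $H$.

\subsection{Stability from the number of attractive sites}
Call a tensor \emph{$(p,q)$-reachable} at a finite set $Y$ if it is a limit of
tensors of scalar models with the following properties: they have at most $p$
attractive and at most $q$ repulsive sites, the sites approach $Y$, and the sum
of the repulsive strengths tends to infinity. By default $Y=\{0\}$.
A diagonal argument shows that a limit of tensors which are $(p,q)$-reachable
at sets shrinking to the origin is $(p,q)$-reachable.

For a scalar model let $T^+$ be the tensor of its repulsive sites alone.
The form $Q$ is positive on the charges carried by these sites. If $\mathcal N$
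is their $Q$-orthogonal complement, then
\begin{equation}\label{eq:split}
 T-T^+=(Q|_{\mathcal N})^{-1},\qquad
 \dim\mathcal N=\#\{\text{attractive sites}\}.
\end{equation}

\begin{lemma}[Strong repulsion pins the origin]\label{lem:pin}
If the sites tend to the origin and the sum of the repulsive strengths tends to
infinity, then $T_n^+\to\Tp$.
\end{lemma}
\begin{proof}
Let $f_n\to f$ weakly in $L^2$, and put $c_n=T_n^+R_0f_n$ and
$u_n=R_0(f_n-c_n)$. The form identity bounds $u_n$ in $H^2$ and bounds
$\sum_{\alpha_j>0}\alpha_j|u_n(x_j)|^2$. Equicontinuity gives $u_n(0)\to0$.
The $c_n$ are bounded in $H^{-2}$ and have shrinking supports. They are
therefore precompact in $H^{-4}$, with limit points in $\R\delta$. The
condition $u_n(0)\to0$ identifies the limit as $\Tp R_0f$. Thus
$(T_n^+-\Tp)R_0f_n\to0$. The same holds along every subsequence, which proves
norm convergence.
\end{proof}

\begin{lemma}[Automatic stability]\label{lem:stable}
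Suppose that the tensor \eqref{eq:WB} has $\cB<0$ and is
$(\dim W,q)$-reachable. Then the approximating models are eventually bounded
below by $-\lambda$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:pin} and \eqref{eq:split},
$(Q_n|_{\mathcal N_n})^{-1}\to\cB^{-1}$. Negative directions persist under small
perturbations, so eventually $n_-(Q_n)\ge\dim W$. Apply \eqref{eq:inertia}.
\end{proof}

\subsection{Lower bounds for both signs}
For a function $f$ with values $f_j$ at the sites, the strengths cancel in the
identity
\begin{equation}\label{eq:IMS}
 Q(fc,fc)-Q(c,f^2c)=-\frac12\sum_{i,j}c_ic_j(f_i-f_j)^2G(x_i-x_j).
\end{equation}
This is the double commutator of the IMS formula \cite[Section~3.1]{CFKS},
applied to charges.

\begin{theorem}[Necessary numbers of sites of each sign]\label{thm:signs}
Let $H$ be a real point interaction which is not a monopole. Every stable
realization of $H$ eventually has at least $\kappa(H)$ attractive sites and at
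least $1+r(H)/2$ repulsive sites.
\end{theorem}
\begin{proof}
Take $-\lambda$ below the common lower bound.

\emph{Attractive sites.}
Testing the forms on a fixed function equal to one near the origin gives
$\sum\alpha_j\ge-C$. Suppose the repulsive strengths have a bounded sum along a
subsequence. Then $\sum|\alpha_j|$ is bounded. The inequality
$\|u\|_\infty^2\le\epsilon\|\Delta u\|_2^2+C_\epsilon\|u\|_2^2$ now bounds the
resolvents uniformly from $L^2$ to $H^2$. This forces
$\ran T\subset\cJ\cap H^{-2}=\R\delta$, which is excluded. So
Lemma~\ref{lem:pin} applies, and $T_n-T_n^+$ tends to a tensor of rank
$\kappa(H)$. The first bound follows from \eqref{eq:split}.

\emph{Repulsive sites.}
We have just seen that there is at least one. Translate each model so that one
of them is at the origin. This does not change the limit. Suppose that along a
subsequence there are $q$ repulsive sites and $r(H)>2(q-1)$.
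By \eqref{eq:inertia}, $Q_n<0$ on $\mathcal N_n$. The space
$\mathcal Z_n=\R\delta\oplus\mathcal N_n$ has codimension $q-1$, and on it
\[
 Q_n(v,v)\le g^{-1}Q_n(v,\delta)^2 .
\]
Fix an $r(H)$-dimensional space of test functions on which
$F\mapsto\sigma(TF)$ is injective. It contains a unit vector $F_n$ such that
both coordinate multiples $x^1c$ and $x^2c$ of $c=T_nF_n$ lie in $\mathcal Z_n$.
These charges $c$ are bounded in $H^{-4}$, and
$Q_n(c,|x|^2c)=\ip c{|x|^2F_n}$ is bounded. The Fourier transform of $-|x|^2G$
is $16|\xi|^2(|\xi|^4-\lambda)(|\xi|^4+\lambda)^{-3}$. Hence \eqref{eq:IMS} gives
\[
 \epsilon\|c\|_{H^{-3}}^2-C\le\sum_{l=1}^2Q_n(x^lc,x^lc)
 \le g^{-1}\sum_{l=1}^2\ip c{x^lG}^2\le C\|c\|_{H^{-3}}\|c\|_{H^{-4}} .
\]
The last step uses $x^lG\in H^{7/2}$ and interpolation. Thus $c$ is bounded in
$H^{-3}$. But every limit point of $c$ has a nonzero Hessian part and so lies
outside $H^{-3}$.
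\end{proof}

\section{Realization of every real interaction}\label{sec:real}

\subsection{Superposition of separated blocks}
A \emph{pinned block} is a space $\cE$ with $\delta\in\cE\subset\cJ$, carrying a
form with $Q(\delta,\delta)=g$, or a translate of such a space. If $Q$ is
nondegenerate, then $Q^{-1}$ has the form \eqref{eq:WB} with $W=\delta^\perp$.
In particular $\dim W=\dim\cE-1$ and $\sigma(W)=\sigma(\cE)$.
We call a possibly degenerate form $(p,q)$-reachable if it is a limit of
nondegenerate forms on the same space with $(p,q)$-reachable inverses.
Nondegenerate pinned forms are dense among pinned forms.

\begin{lemma}[Superposition]\label{lem:super}
Let $(\cE_i,Q_i)$, $i=1,2$, be supported in disjoint finite sets $Y_i$.
Suppose that $Q_1$ is $(p_1,q_1)$-reachable at $Y_1$. Suppose that $Q_2$ is
$(p_2,q_2)$-reachable at $Y_2$, or is the form of a scalar model with these
counts. Extend the forms to $Q$ on $\cE_1\oplus\cE_2$ by $Q(v_1,v_2)=M(v_1,v_2)$.
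If $Q$ is nondegenerate, then $Q^{-1}$ is $(p_1+p_2,q_1+q_2)$-reachable at
$Y_1\cup Y_2$.
\end{lemma}
\begin{proof}
After a small perturbation both $Q_i$ are nondegenerate. Take cutoffs $\chi_i$
with disjoint supports, equal to one near $Y_i$. The operator
$K=\chi_1R_0\chi_2+\chi_2R_0\chi_1$ has a smooth kernel and maps $H^{-4}$
boundedly to $H^4$. Put $\Sigma=Q_1^{-1}+Q_2^{-1}$. The equation $c=Q^{-1}F$
reads $c=\Sigma(F-Kc)$. So $Q$ is nondegenerate exactly when $I+\Sigma K$ is
invertible, and then $Q^{-1}=(I+\Sigma K)^{-1}\Sigma$. This expression is
continuous in $\Sigma$. It applies, with the same $K$, to the union of the two
approximating models.
\end{proof}

We shall superpose at $0$ and $y=se$, where $|e|=1$ and $s\downarrow0$. Write
$L=L_s$. All estimates below are uniform in $e$. Put
\[
 \psi_*=\frac1s\Bigl(\delta_y-\frac{G(y)}g\delta\Bigr)=d_e+O(sL).
\]
For a pinned block at $0$ and an inverse strength $b$ at $y$, \eqref{eq:G} gives
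\begin{equation}\label{eq:star}
 Q(\psi_*,\delta)=0,\qquad Q(\psi_*,\psi_*)=bs^{-2}+2c_0L+O(1).
\end{equation}
A second pinned block at $y$ corresponds to $b=0$. It follows that
\begin{equation}\label{eq:twopins}
 \bigl(Q|_{\spn(\delta,\delta_y)}\bigr)^{-1}=\Tp+O(1/L)\qquad\text{if }b\ge0.
\end{equation}
Let $\tau=\delta-y\cdot\nabla\delta+\frac12(y\cdot\nabla)^2\delta$ and
$\rho=\delta_y-\tau$. The bound
$|\widehat\rho(\xi)|\le C\min(s^3|\xi|^3,s^2|\xi|^2)$ and \eqref{eq:G} give
\begin{equation}\label{eq:rho}
\begin{gathered}
 \|\rho\|=O(s^3\sqrt L),\qquad (G*\rho)(y)=-\tfrac12c_0s^2+O(s^4),\\
 (G*w)(\pm y)=-2c_0L\tr\sigma(w)+O(\|w\|)\qquad(w\in\cJ).
\end{gathered}
\end{equation}
Here and below we use that the first four radial derivatives of $\phi$ at
radius one are $1,3,2,-2$.

\subsection{Adding one channel at a time}

\begin{proposition}[Reachability]\label{prop:reach}
Every tensor \eqref{eq:WB} with $\dim W=\kappa$ is $(\kappa,q)$-reachable, where
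\begin{enumerate}
\item[(a)] $q=1$ if $\sigma(W)=0$;
\item[(b)] $q=1+\rank\sigma(w)$ if $W=\R w$;
\item[(c)] $q=3,5,7,8,8,8$ for $\kappa=1,\dots,6$, respectively, in general.
\end{enumerate}
\end{proposition}
\begin{proof}
One repulsive site of growing strength gives $\kappa=0$.
By \cite[Theorems~2.4 and 2.7]{T}, the inverse of every nondegenerate pinned form
on $\spn(\delta,d_e)$ is a limit of two-site tensors whose strengths are
opposite in sign and diverge. This proves (a) for $\kappa=1$, the case
$W=\R\delta$ following by a further limit. We continue with three induction steps.

\emph{Adding an attractive site.}
Suppose that $d_e\in W$. The element $w=\psi_*-\rho/s$ of $\cJ$ tends to $d_e$.
Move $(W,\cB)$ by a linear map of $\cJ$ tending to the identity, so that
$w\in W$. Define a functional on $W$ by
\[
 \Lambda(v)=s^{-1}(G*v)(y)-\cB(v,w).
\]
By \eqref{eq:star} and \eqref{eq:rho}, $\|\Lambda\|=O(L/s)$ and
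$\Lambda(w)=2c_0L+O(1)$. The kernel $W_1$ of $\Lambda$ does not contain
$\delta$, since $G(y)/s\to\infty$.

At the origin take the pinned block $\R\delta\oplus W_1$ with $W_1\perp\delta$
and $Q=\cB$ on $W_1$. Put a site at $y$ and tune it so that
$Q(\psi_*,\psi_*)=\cB(w,w)$. It is attractive by \eqref{eq:star}. For $v\in W_1$
we have $Q(v,\psi_*)=s^{-1}(G*v)(y)=\cB(v,w)$. Therefore
\[
 \iota v=v+\frac{\Lambda(v)}{\Lambda(w)}(\psi_*-w)
\]
is an isometry from $(W,\cB)$ onto $\delta^\perp$, and $\iota=I+O(s\sqrt L)$.
Hence $Q^{-1}\to T$. By Lemma~\ref{lem:super}, the step from $\kappa-1$ to
$\kappa$ costs one attractive site and no repulsive site.

If $\sigma(W)=0$, use instead $w=d_e+s^{-1}(1-G(y)/g)\delta$, and move $W$ inside
$\ker\sigma$. Now $\|\psi_*-w\|=O(s)$, $\|\Lambda\|=O(1/s)$ and
$\Lambda(w)=3c_0L+O(1)$. Thus $\iota=I+O(1/L)$ and $\sigma(W_1)=0$.
Every subspace of $\ker\sigma$ of dimension at least two contains a pure dipole,
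so (a) follows. Every subspace of $\cJ$ of dimension at least five also contains
one, so it remains to prove (b), and (c) for $\kappa\le4$.

\emph{Adding a repulsive site.}
Let $W=\R w$ and $\sigma=\sigma(w)\ne0$. By a limit and a change of sign we may
assume $\tr\sigma>0$. Let $\sigma e=\nu e$ with $\nu>0$, and put
\[
 \psi=w+2\nu s^{-2}\rho=\psi_0+2\nu s^{-2}\delta_y .
\]
Then $\psi\to w$. The Hessian $\sigma-\nu e\otimes e$ of $\psi_0\in\cJ$ has
smaller rank than $\sigma$, and the dipole part of $\psi_0$ is nonzero for small
$s$. Superpose a pinned block on $\spn(\delta,\psi_0)$ and a site at $y$.
By \eqref{eq:rho},
\[
 Q(\psi,\delta_y)=2\nu s^{-2}b-2c_0L\tr\sigma+O(1),
\]
which vanishes for a positive value of $b$. Use the two free entries of the
block to make $Q(\psi,\delta)=0$ and $Q(\psi,\psi)=\cB(w,w)$. Then $Q^{-1}\to T$
by \eqref{eq:twopins}. Induction on $\rank\sigma$ proves (b), and with it (c)
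for $\kappa=1$.

\emph{Adding a second pinned block.}
Let $2\le\kappa\le4$. It is enough to treat a dense set of spaces $W$.
For $\kappa\le3$ we assume that $\sigma$ is injective on $W$ and that
$\tr\sigma$ does not vanish identically there. For $\kappa=4$ we assume that
$w\mapsto(a,\sigma)$ is bijective on $W$. In both cases $W$ contains no pure dipole.

Let $w_y$ be the translate of $w$ to $y$, and let $\tau',\rho'$ be the images of
$\tau,\rho$ under $x\mapsto y-x$. For $w\in W$ put
\[
 \psi(w)=w+\mu(w)\rho,\qquad\psi'(w)=w_y+\mu'(w)\rho',
\]
with coefficients determined by $(G*\psi(w))(y)=(G*\psi'(w))(0)=0$.
By \eqref{eq:rho} and the bound $\|w_y-w\|\le Cs\sqrt L\|w\|$,
\begin{equation}\label{eq:close}
 \|\psi(w)-w\|+\|\psi'(w)-w\|\le CsL^2\|w\| .
\end{equation}
The part of $\psi(w)$ at the origin is $\psi_0(w)=w-\mu(w)\tau$. The part of
$\psi'(w)$ at $y$ is $\psi_0'(w)=w_y-\mu'(w)\tau'$. For $w\ne0$ and small $s$,
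neither is a multiple of a point mass. Indeed, otherwise $\psi(w)$ would be a
multiple of $g\delta-G(y)\delta_y$, or $\psi'(w)$ a multiple of $\psi_*$.
These directions approach pure dipoles, contrary to \eqref{eq:close}.

Consider the bilinear form
\[
 \Gamma(v,w)=M(\psi_0(v),\psi_0'(w))-\mu(v)\mu'(w)G(y).
\]
Put $m=\frac12s^2\mu'(w)$ and $\sigma=\sigma(w)$. Up to errors $O(sL\|w\|)$, the
number $m$ equals $\frac12s^2\mu(w)$ and $(G*w)(\pm y)/c_0$.
Differentiation of \eqref{eq:G} gives
\begin{align*}
 M(w,w_y)&=c_0s^{-2}(\sigma:\nabla^2)^2\phi(e)+O(s^{-1}\|w\|^2),\\
 M(\tau,w_y),\ M(w,\tau')&=c_0(m-3\tr\sigma)+O(sL\|w\|),\\
 M(\tau,\tau')-G(y)&=\tfrac32c_0s^2+O(s^4).
\end{align*}
For the second line, apply $1-s\partial_r+\frac12s^2\partial_r^2$ at $r=s$ to
$(G*w)(\pm re)$, whose logarithmic term is $2c_0\tr\sigma\log r$. For the third,
apply the square of this constant-coefficient operator to $G(r)$. Consequently
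\begin{equation}\label{eq:Gamma}
 c_0^{-1}s^2\Gamma(w,w)=2m^2+12m\tr\sigma+(\sigma:\nabla^2)^2\phi(e)+O(sL^2\|w\|^2).
\end{equation}
The same expansions give $\|\Gamma\|=O(L^2s^{-2})$.

We now choose $w$ and $e$ so that the Hessian $\sigma-me\otimes e$ of
$\psi_0'(w)$ has small rank. For $\kappa=2,3$, perturb an element of $W$ with
nonzero traceless Hessian to a fixed $w$ with $\sigma$ indefinite and
$\tr\sigma\ne0$. Then $m=-2L\tr\sigma+O(1)$, so
\[
 \det(\sigma-me\otimes e)=\det\sigma-m\,\sigma(e^\perp,e^\perp)
\]
changes sign as $e$ rotates. Let $e=e(s)$ be a zero. For $\kappa=4$, fix $e$ and
take $w\in W$ with $\sigma=e\otimes e$ and $m=1$. This is possible with
$\|w\|=O(L)$, because the element with $(a,\sigma)=(1,0)$ has $m\to g/c_0$.
The Hessian of $\psi_0'(w)$ is then zero. The right side of \eqref{eq:Gamma}
tends to infinity in the first case and to $12$ in the second.

Let $W_1$ be the kernel of $\Gamma(\cdot,w)-\cB(\cdot,w)$ in $W$. By these
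bounds $W=W_1\oplus\R w$, with projections of norm $O(L^4)$. Superpose pinned
blocks on $\R\delta\oplus\psi_0(W_1)$ and $\spn(\delta_y,\psi_0'(w))$.
By construction $\psi(W_1)\perp\delta_y$ and $\psi'(w)\perp\delta$. Choose the
free entries of the two blocks so that
\[
 \psi(W_1)\perp\delta,\quad\psi'(w)\perp\delta_y,\quad
 Q(\psi(v),\psi(v))=\cB(v,v),\quad Q(\psi'(w),\psi'(w))=\cB(w,w)
\]
for all $v\in W_1$. Then $Q(\psi_0(v),\delta)=-\mu(v)G(y)$, and so
\[
 Q(\psi(v),\psi'(w))=Q(\psi_0(v),\psi'(w))=\Gamma(v,w)=\cB(v,w).
\]
The map equal to $\psi$ on $W_1$ and to $\psi'$ on $\R w$ is thus an isometry
from $(W,\cB)$ onto $\spn(\delta,\delta_y)^\perp$. It is $I+O(sL^6)$ by
\eqref{eq:close}. With \eqref{eq:twopins} this gives $Q^{-1}\to T$. By (b), the
block at $y$ is $(1,2)$-reachable for $\kappa=2,3$ and $(1,1)$-reachable for
$\kappa=4$. Lemma~\ref{lem:super} yields $q=5,7,8$.
\end{proof}

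\subsection{The classification and the counts}
Fix a nonnegative $\varrho\in C_c^\infty(\R^2)$ with integral one, and put
$\varrho_\varepsilon=\varepsilon^{-2}\varrho(\cdot/\varepsilon)$.

\begin{theorem}[Scalar realizability is equivalent to reality]\label{thm:main}
For a self-adjoint operator $H$ in $L^2(\R^2)$ the following are equivalent.
\begin{enumerate}
\item[(i)] $H$ is a real point interaction.
\item[(ii)] $H$ has a stable realization with at most fourteen sites.
\item[(iii)] $H$ is a norm resolvent limit of uniformly semibounded operators
$\Delta^2+\sum_{j\le14}\alpha_j\varrho_\varepsilon(\cdot-x_j)$ with real
$\alpha_j$, where $\varepsilon\to0$ and $x_j\to0$.
\item[(iv)] $H$ is a norm resolvent limit of scalar models, or of bounded real
potential perturbations of $\Delta^2$, whose supports shrink to the origin.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume (i) and take $-\lambda$ below the spectrum of $H$. Then $\cB<0$, and
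Proposition~\ref{prop:reach} and Lemma~\ref{lem:stable} give (ii).

For (iii) we argue as in \cite[Theorem~6.3]{T}. If the $n$th model is bounded
below by $-\lambda$, its form shifted by $\lambda+1$ dominates both $\|u\|_2^2$
and some positive multiple of $\|u\|_{H^2}^2$. Since $H^2\subset C^{0,1/2}$,
smoothing changes the form by at most $C_n\varepsilon^{1/2}\|u\|_{H^2}^2$.
Choose $\varepsilon<1/n$ so that the relative change is below $1/n$. The smoothed
operator is bounded below by $-\lambda-1$, and the shifted resolvents differ by
$O(1/n)$.

Clearly (iii) implies (iv). Under (iv), the approximants commute with
conjugation, and they eventually act as $\Delta^2$ on each function in
$C_c^\infty(\R^2\setminus\{0\})$. Both properties pass to the limit, which gives (i).
\end{proof}

\begin{theorem}[Minimal counts]\label{thm:counts}
Let $H$ be a real point interaction. The least number of attractive sites in a
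stable realization is zero if $H$ is a nonnegative monopole, and $\kappa(H)$
otherwise. If $H$ is not a monopole, the least total number of sites is
\begin{enumerate}
\item[(a)] $\kappa(H)+1$ if $r(H)=0$;
\item[(b)] $2+\rank\sigma(w)$ if $W=\R w$;
\item[(c)] at least eight if all six channels are active, and at least nine if $\kappa(H)=6$.
\end{enumerate}
\end{theorem}
\begin{proof}
Nonnegative monopoles need at most one repulsive site. A monopole with
$\alpha<0$ has $\kappa=1$ and a negative eigenvalue, so it needs its attractive
site. For all other $H$ the upper bounds follow from
Proposition~\ref{prop:reach} and Lemma~\ref{lem:stable}. The lower bounds follow
from Theorem~\ref{thm:signs}, noting that $r(H)=3$ and $\kappa(H)\ge5$ in (c).
For (b) with $\sigma(w)\ne0$ we use instead \cite[Theorem~6.4]{T}, by which an
active nonzero Hessian $\sigma$ needs $2+\rank\sigma$ sites.
\end{proof}

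\section{The minimum for two Hessians}\label{sec:hess}

\subsection{A dipole block inside a repulsive triangle}
Let $\cJ_{\rm tf}=\spn\bigl((\partial_1^2-\partial_2^2)\delta,\partial_1\partial_2\delta\bigr)$.

\begin{theorem}[Six sites suffice]\label{thm:six}
For every negative definite form $\cB$ on $\cJ_{\rm tf}$, the interaction with
tensor $\Tp+\cB^{-1}$ has a stable realization with two attractive and four
repulsive sites. Every real interaction with active space exactly $\cJ_{\rm tf}$
has one with three attractive and four repulsive sites.
\end{theorem}
\begin{proof}
Let $\omega_0,\omega_1,\omega_2$ be the cube roots of unity, viewed as unit
vectors. Put sites at $s\omega_j$ with the common inverse strength
\[
 b=G(\sqrt3s)-g-\tfrac32sG'(s)=\tfrac32c_0(\log3-1)s^2+O(s^4)>0 .
\]
Superpose them with a block on $\spn(\delta,\partial_1\delta,\partial_2\delta)$
in which $\delta$ is orthogonal to the dipoles. Put
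\[
 o=\frac13\sum_j\delta_{s\omega_j},\qquad
 o_e=\frac2{3s}\sum_j(\omega_j\cdot e)\delta_{s\omega_j},\qquad
 \psi_e=\frac{o_e-d_e}s .
\]
The choice of $b$ gives
\[
 Q(o_e,o_{e'})=Q(d_e,o_{e'})=-s^{-1}G'(s)\,e\cdot e'.
\]
Together with the threefold symmetry, this shows that the planes
$\spn(\delta,o)$, $\spn\{o_e\}$ and $\spn\{\psi_e\}$ are mutually orthogonal.
The second plane contributes $O(1/L)$ to $Q^{-1}$. In the third,
\[
 \psi_{e_1}\to\tfrac14(\partial_1^2-\partial_2^2)\delta,\qquad
 \psi_{e_2}\to-\tfrac12\partial_1\partial_2\delta .
\]
The dipole entries of the block prescribe the form on this plane freely, so its
contribution can be made to tend to $\cB^{-1}$.

If the block is pinned, it is $(2,1)$-reachable by Proposition~\ref{prop:reach}(a).
The charge $o-g^{-1}G(s)\delta$ is then orthogonal to $\delta$, has norm
$O(s^2L)$, and has square at least $b/3$. So the first plane contributes
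$\Tp+O(s^2L^2)$.

Alternatively, choose $Q(\delta,\delta)=g+O(s^2)$ so that $o-\delta$ is a null
vector. The block is then $(3,1)$-reachable. In the bounded basis
$\delta,\ s^{-2}(o-\delta)$, the first plane has diagonal entries $g+O(s^2)$ and
$0$, and off-diagonal entry $-c_0L+O(1)$. Its contribution tends to zero, and
the limiting tensor is $\cB^{-1}$. For large $\lambda$ this covers every real
interaction with active space $\cJ_{\rm tf}$. Lemma~\ref{lem:stable} gives
stability in both cases.
\end{proof}

The second assertion applies to the operators realized with nine sites in
\cite[Theorem~6.3]{T}. They have $\kappa=3$, so three attractive sites are
optimal for them. We do not decide whether they need six or seven sites in total.

\subsection{Limits of charges}
The obstruction to five sites must allow clusters within clusters, so we first
describe limits of charges. Consider sequences of $N\le5$ distinct points in a
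fixed ball. We suppress the sequence index and pass to subsequences freely. Put
\[
 |c|=\max_{|\alpha|\le4}|\ip c{x^\alpha}|,\qquad \Pi=\spn(1,x^1,x^2,|x|^2).
\]
A smooth $f$ agrees at $N$ points of the ball with a polynomial of degree below
$N$ whose coefficients are at most $C\|f\|_{C^{N-1}}$, uniformly in the points.
This is Kergin interpolation \cite{Ker,MM}. Hence charges with bounded $|c|$ are
precompact as distributions, and smooth multiplication is uniformly bounded in
$|\cdot|$. The spaces of all charges converge to an $N$-dimensional space $\cS$
of distributions, which is invariant under smooth multiplication
(compare \cite{dBR}). We need three consequences.

\begin{enumerate}
\item[(F1)] A nonzero limit of three-point charges does not annihilate all
polynomials of degree at most two. This is the case $N=3$ of the interpolation
statement.
\item[(F2)] A nonzero distribution supported at one point and annihilating $\Pi$
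has at least four independent polynomial multiples. If its order is at least
three, it has multiples of each lower order. If its order is two, it is a
traceless and hence invertible Hessian. In particular it is not a limit of
three-point charges.
\item[(F3)] Suppose $\cS$ annihilates some $\pi\in\Pi$ whose zero set is a line
or a circle. Then the points lie on curves converging to that line or circle in
$C^\infty_{\rm loc}$. Indeed, invariance gives $\pi\cS=0$, so functions of the
arclength coordinate $t$ separate $\cS$. Choose $N$ of them dual to a basis of
$\cS$. The signed distance to the curve is annihilated by $\cS$. It therefore
agrees at the points with a combination of these $N$ functions whose
coefficients tend to zero.
\end{enumerate}

We shall use forms
\begin{equation}\label{eq:A}
 A(c,c')=\sum_j\beta_jc_jc_j'+\sum_{i,j}c_ic_j'k_{ij},\qquad
 k_{ij}=k_s(x_i-x_j),\quad s\to0,
\end{equation}
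with arbitrary real $\beta_j$. In the situation of (F3) we regard charges as
distributions in $t$, supported in a fixed compact interval. On a circle we cut
at a point away from the limit points. Squared chords of the approximating
curve and of the limit curve have a smooth ratio tending to one. Thus
\begin{equation}\label{eq:curve}
 k_{ij}=(1+\eta(t_i,t_j))\varphi(t_i-t_j)+\tilde\eta(t_i,t_j),\qquad
 \eta,\tilde\eta\to0\text{ in }C^\infty .
\end{equation}
Here $\varphi(t)=t^2\log|t|$ on a line, and $\varphi(t)=\phi(1-e^{it})$ on the
unit circle.

Put $\Phi_l(t,t')=(t-t')^{2l}\log|t-t'|$, and write $\|\cdot\|_a$ for the
$H^a(\R)$ norm. For $v$ supported in a fixed interval and smooth $\eta$,
\begin{align}
 |\ip{v\otimes v}{\eta\Phi_l}|&\le C_\eta\|v\|_{-l-1/2}^2,\label{eq:upper}\\
 (-1)^{l+1}\ip{v\otimes v}{\Phi_l}&\ge\epsilon\|v\|_{-l-1/2}^2
       -C\sum_{j\le l}\ip v{t^j}^2,\label{eq:lower}
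\end{align}
where $C_\eta\to0$ as $\eta\to0$ in $C^\infty$. Both estimates come from the
Fourier transform of $t^{2l}\log|t|$, which is
$(-1)^{l+1}\pi(2l)!\,|\xi|^{-2l-1}$ away from zero. For \eqref{eq:upper}, cut off
the kernel and expand $\eta$ in a double Fourier series. For \eqref{eq:lower},
first remove the moments of $v$ of order at most $l$ by subtracting a combination
of fixed test functions.

\begin{lemma}[An obstruction on lines]\label{lem:line}
Let $N\in\{4,5\}$, and let $\cS$ annihilate a nonconstant affine function. Let
$t$ be the coordinate along its zero line. Suppose that charges $c^0,c^1$
converge to independent distributions annihilating $1,t,\dots,t^{N-3}$. Then
$A(tc^0,c^1)-A(c^0,tc^1)$ does not tend to zero.
\end{lemma}
\begin{proof}
By (F3) the coordinates $t_j$ are distinct. Let $w$ be the divided difference at
these nodes. It annihilates $t^j$ for $j<N-1$ and takes the value one on
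$t^{N-1}$. So each charge is $Pw$ for a polynomial $P$ of degree below $N$,
obtained from the first $N$ moments by a triangular system with unit diagonal.
The expression in the lemma is alternating. After a constant change of basis we
may therefore assume $c^0=P_0w$ and $c^1=P_1w$, with $P_0\to1$ and $P_1\to t$.
Then $c^1=\zeta c^0$, where $\zeta=P_1/P_0\to t$ in $C^\infty$, and the
expression equals
\[
 -\frac12\sum_{i,j}c^0_ic^0_j(t_i-t_j)(\zeta_i-\zeta_j)k_{ij}.
\]
The moments of $c^0$ of order at most two tend to zero. By
\eqref{eq:curve}--\eqref{eq:lower} with $l=2$, the last display is at least
$\epsilon'\|c^0\|_{-5/2}^2-o(1)$. Since $c^0$ has a nonzero limit, the lemma follows.
\end{proof}

\subsection{A discrete Hardy inequality}
Expanding $\log(1-e^{it})$ shows that the Fourier coefficients of
$\phi(1-e^{it})$ of index $\pm l$, $l\ge2$, equal $\gamma_l=1/(l^3-l)$. Put
$a_j=\gamma_{j+2}+\gamma_{j+3}$.

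\begin{lemma}[Positivity on the circle]\label{lem:hardy}
For every real $\theta$ and every bounded complex sequence $(u_j)_{j\ge0}$,
\[
 \mathcal H(u):=\re\sum_{j\ge0}\Bigl((2+\theta^2)a_j|u_j|^2
 -8\theta\gamma_{j+3}u_j\bar u_{j+1}+2a_{j+1}u_j\bar u_{j+2}\Bigr)
 \ge\frac5{24}|u_0|^2 .
\]
\end{lemma}
\begin{proof}
Let $p_j=(j+1)(j+2)(j+3)(j+4)$. Then
\[
 a_j=\frac{2j+5}{p_j},\qquad s_j:=\gamma_{j+2}-\gamma_{j+3}=\frac3{p_j},\qquad
 d_j:=s_j-s_{j+1}=\frac{12}{(j+5)p_j}.
\]
Set $u_{-1}=0$ and $y_j=u_{j+1}-\theta u_j+u_{j-1}$. With sums over $j\ge0$, put
\[
 X=\sum d_j(|u_j|^2+|u_{j+1}|^2),\qquad Y=\sum a_j|y_j|^2,\qquad
 D=\re\sum d_ju_j\bar u_{j+1}.
\]
We have $a_j+a_{j+1}=4\gamma_{j+3}+d_j$, and
$a_{j-1}-2a_j+a_{j+1}=d_{j-1}+d_j$ for $j\ge1$. Also $2a_0-a_1+d_0=11/24$.
Expanding $Y$ gives
\begin{equation}\label{eq:H}
 \mathcal H(u)=Y+2\theta D-X+\tfrac{11}{24}|u_0|^2 .
\end{equation}
The quantities $E_j=|u_j|^2+|u_{j+1}|^2-\theta\re u_j\bar u_{j+1}$ satisfy
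$E_j-E_{j-1}=\re\bigl((u_{j+1}-u_{j-1})\bar y_j\bigr)$. Summation by parts yields
\[
 X-\theta D=\sum d_jE_j=\tfrac18|u_0|^2+\re\sum s_j(u_{j+1}-u_{j-1})\bar y_j .
\]
Direct calculation gives $s_j^2(d_j^{-1}+d_{j-1}^{-1})=\frac34a_j$ for $j\ge1$,
and $s_0^2/d_0=\frac34a_0$. By Cauchy--Schwarz the last sum is at most
$(\frac34XY)^{1/2}\le\frac12(X+Y)$. Hence $X-2\theta D\le Y+\frac14|u_0|^2$.
Insert this in \eqref{eq:H}.
\end{proof}

\subsection{The five-site obstruction}

\begin{theorem}[Five sites do not suffice]\label{thm:five}
If $r(H)\ge2$, every stable realization of $H$ eventually has at least six sites.
\end{theorem}
\begin{proof}
Two independent Hessians need at least five sites by \cite[Theorem~6.4]{T}.
Suppose there are exactly five along a subsequence, and take $-\lambda$ below
the common lower bound. We show that the sites are asymptotically concyclic,
and then that at least three of them are repulsive and at least three attractive.

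\emph{Rescaling.}
Move one site to the origin. Let $h$ be the diameter of the configuration, and
write the sites as $hx_j$. The points $x_j$ have at least two limit points.
Let $A$ be the form \eqref{eq:A} with $s=h$ and $\beta_j=b_j/(c_0h^2)$, and put
$L=L_h$. Fix a plane of test functions on which $F\mapsto\sigma(TF)$ is injective.
Let $V_n$ be the plane of charges with weights $c_j=h^2(T_nF)_j$ at $x_j$.
The second moments of $c$ equal those of $T_nF$, so the norm of $F$ is $O(|c|)$.
By \eqref{eq:G}, the equation for $T_nF$ reads
\[
 c_0(Ac)_j=F(hx_j)-gh^{-2}\ip c1+c_0L\ip c{|\cdot-x_j|^2}.
\]
Consequently, for $c\in V_n$,
\begin{equation}\label{eq:res}
\begin{gathered}
 \ip c1=O(h^2|c|),\qquad\ip cx=O(h|c|),\\
 (Ac)_j=\mu(c)+f_c(x_j),\qquad\mu(c)=L\ip c{|x|^2}+O(|c|).
\end{gathered}
\end{equation}
Here $\mu$ is a linear functional, and $f_c=O(hL|c|)$ in $C^\infty_{\rm loc}$.
Let $V\subset\cS$ be the limit of the planes $V_n$.

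\emph{If $\mu$ is unbounded, four points merge.}
Suppose that the norm of $\mu$ tends to infinity. Choose bases $c^0,c^1$ of
$V_n$ converging to a basis $c^0_\infty,c^1_\infty$ of $V$, with $\mu(c^0)=0$.
Then $\mu_1:=|\mu(c^1)|\to\infty$, and $c_\infty^0$ annihilates $\Pi$ by
\eqref{eq:res}. For a fixed smooth $f$, computing $A(c^1,fc^0)-A(c^0,fc^1)$ in
two ways gives
\[
 \mu(c^1)\ip{c^0}f+o(1)=\sum_{i<j}(c_i^0c_j^1-c_j^0c_i^1)(f_i-f_j)k_{ij}.
\]
Group the points into clusters according to their limits, and let $f$ be
supported near a cluster of one or two points. The terms joining different
clusters have a bounded sum, because the kernel is smooth there. Within a pair
$i,j$, the quantities $c_i^a+c_j^a$ and $c_i^a|x_i-x_j|$ are bounded for $a=0,1$.
So the pair's own term is bounded too. It follows that $\ip{c_\infty^0}f=0$.
Thus $c_\infty^0$ is supported at the unique cluster of at least three points.
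By (F2), that cluster has four points.

\emph{Exclusion of the four-point cluster.}
Let $\varepsilon\to0$ be its diameter, and put $\ell=\log(1/\varepsilon)$.
Magnified by $1/\varepsilon$, it splits into at least two subclusters. Choose
$x_i$ in a subcluster of at most two points, and take it as the origin. Write
$|c|_\varepsilon$ for the norm of the cluster part of $c$ after magnification,
with unchanged weights.

Choose $c^1\in V_n$ anew, with $|c^1|=1$ and $c_i^1=0$. By (F2) its limit is not
proportional to $c_\infty^0$, so we still have $\mu_1\to\infty$. Also by (F2),
four fixed polynomial multiples of $c^0$ form a basis of the cluster charges
with independent limits. Hence $c_i^0\ne0$, and $c^1=\zeta c^0$ on the cluster
for a polynomial $\zeta$ of bounded degree and coefficients. Necessarily
$\zeta(0)=0$, and so
\[
 |c^1|_\varepsilon\le C\varepsilon|c^0|_\varepsilon .
\]
By \eqref{eq:G}, $k_h(\varepsilon x)=\varepsilon^2(k_{h\varepsilon}(x)-\ell|x|^2)$.
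In the subcluster of $x_i$ the charge $c^1$ has at most one nonzero weight, which
is therefore $O(|c^1|_\varepsilon)$. Near the other subclusters
$k_{h\varepsilon}$ is smooth. The fifth point contributes $O(1)$ to $(Ac^1)_i$.
Equation \eqref{eq:res} at $x_i$ now gives
\[
 \mu_1\le C\varepsilon^2\ell\,|c^1|_\varepsilon .
\]

Let $\hat c^a$ be the magnified cluster part of $c^a$, divided by
$|c^a|_\varepsilon$. Before this division the moments of order $l$ are
$O(\varepsilon^{-l})$. By the last two displays, the moments of $\hat c^1$ of
order at most one and those of $\hat c^0$ of order at most two are
$O(\varepsilon\ell)$. The limits of $\hat c^0$ and $\hat c^1$ are then independent
by (F1).

Let $\hat\cS$ be the four-dimensional limit space of the magnified cluster. Let
$r_l$ be the rank of its pairing with polynomials of degree at most $l$. The
annihilator of $\hat\cS$ is an ideal, so $r_l$ increases strictly from $r_0=1$
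until it reaches four. The limit of $\hat c^0$ shows that $r_2\le3$. Hence
$r_1=2$, and $\hat\cS$ annihilates a nonconstant affine function.

Let $\hat A$ be the form \eqref{eq:A} of the magnified cluster, with coefficients
$\beta_j/\varepsilon^2$ and kernel $k_{h\varepsilon}$. At each magnified point
$x$, \eqref{eq:res} becomes
\[
 (\hat A\hat c^a)(x)=\ell\ip{\hat c^a}{|\cdot-x|^2}
 +\frac{\mu(c^a)+f^a(\varepsilon x)}{\varepsilon^2|c^a|_\varepsilon}.
\]
Here $f^a$ includes the field of the fifth point and is bounded in $C^\infty$
near zero. The right side is a constant of size $O(\ell)$ plus a function of size
$O(\varepsilon\ell^2)$ in $C^\infty_{\rm loc}$. Therefore
$\hat A(\hat c^a,t\hat c^{a'})=O(\varepsilon\ell^2)$ for every fixed affine $t$.
This contradicts Lemma~\ref{lem:line} with $N=4$. So $\mu$ is bounded.

\emph{Reduction to a circle.}
By \eqref{eq:res}, $V$ now annihilates $\Pi$. Since
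$\dim\cS/V=3<\dim\Pi$, some nonzero $\pi\in\Pi$ is annihilated by all of $\cS$.
It vanishes at the limit points, so its zero set is a line or a circle. A line
is excluded by \eqref{eq:res} and Lemma~\ref{lem:line} with $N=5$. Changing the
origin by $O(h)$ and $h$ by a constant factor, we may assume that it is the unit
circle. This preserves \eqref{eq:res} and the boundedness of $\mu$. Apply (F3),
and write $z=e^{it}$.

Let $w$ be the complex divided difference at the five nodes $z_j$, and let
$w_\infty$ be its limit. As in Lemma~\ref{lem:line}, every complex charge is
$Pzw$ with $\deg P\le4$. The polynomial $P$ is determined triangularly by the
moments against $z^{-1},\dots,z^3$. Thus the complexification of $V$ is
$\spn(zw_\infty,z^2w_\infty)$. The elements of $\cS\otimes\C$ annihilating
$z^{-1},1,z,z^2$ form the line $\C zw_\infty$, and this line is invariant under
the conjugation $c\mapsto z^{-1}\bar c$. So it contains some $c_\infty\ne0$ with
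$\bar c_\infty=zc_\infty$.

Choose $c\in V_n\otimes\C$ tending to $c_\infty$. Comparing the polynomials of
$c$ and $\bar c$ shows that all $c_j\ne0$ and that $\bar c=\zeta c$, where
$\zeta\to z$ in $C^\infty$. In particular $|\zeta|=1$ at the nodes. Take
$\zeta/|\zeta|$ as the new coordinate $z=e^{it}$, which preserves
\eqref{eq:curve}. Then $\bar c=zc$ exactly. The charge $v=e^{it/2}c$ is real,
and the moments $m_l=\ip c{z^l}$ satisfy
\begin{equation}\label{eq:mom}
 m_{1-l}=\bar m_l,\qquad m_{-1},m_0,m_1,m_2\to0,\qquad\lim|m_3|>0 .
\end{equation}

By \eqref{eq:res}, the number $A(c,t\bar c)$ is bounded. Its imaginary part is
\[
 \frac12\sum_{i,j}v_iv_j(t_i-t_j)\sin\frac{t_i-t_j}2\,k_{ij}.
\]
The kernel of this quadratic form is $(\frac14+o(1))\Phi_2+\eta\Phi_3+\tilde\eta$,
with $\eta,\tilde\eta$ bounded in $C^\infty$. The norm $\|v\|_{-5}$ is bounded by
the interpolation statement, and
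$\|v\|_{-7/2}^2\le\epsilon\|v\|_{-5/2}^2+C_\epsilon\|v\|_{-5}^2$. So
\eqref{eq:upper} and \eqref{eq:lower} give
\begin{equation}\label{eq:bdd}
 \|v\|_{-5/2}=O(1).
\end{equation}

\emph{At least three sites are repulsive.}
Let $c'=\re c\in V_n$. The matrix of second moments of its limit is traceless,
and it is nonzero by \eqref{eq:mom}. Hence it is invertible. Choose a quadratic
polynomial $P$ on which this limit does not vanish. Let $f$ range over the unit
sphere of $\spn(x^1,x^2,P)$. The mass $M_0$ and first moment $M_1$ of $fc'$ then
satisfy $M_0^2+|M_1|^2\ge\epsilon>0$. The identity \eqref{eq:IMS} for $A$, with
\eqref{eq:res}, \eqref{eq:upper} and \eqref{eq:bdd}, gives $A(fc',fc')=O(1)$.
For the charge with the same weights at the original sites, \eqref{eq:G} gives
\[
 \frac{Q(fc',fc')}{c_0h^2}=A(fc',fc')+\frac{gM_0^2}{c_0h^2}
 +2L\bigl(|M_1|^2-M_0\ip{fc'}{|x|^2}\bigr)\ge\epsilon L-C .
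\]
So $Q$ has at least three positive squares. By stability and
\eqref{eq:inertia}, at most two sites are attractive.

\emph{Two attractive sites are too few.}
Rotate $z$, adjusting the phase of $c$ to keep $\bar c=zc$, so that every
attractive site is a zero of $p=z+z^{-1}-\theta$ for some $\theta\in[-2,2]$. Put
\[
 f=2+\theta^2-4\theta z^{-1}+2z^{-2},\qquad\text{so that }\re f=p^2 .
\]
By \eqref{eq:res} and \eqref{eq:mom},
$A(c,f\bar c)=\mu(c)\ip c{zf}+o(1)\to0$. The real part of its diagonal term is
$\sum\beta_j|c_j|^2p(z_j)^2\ge0$. Therefore
\begin{equation}\label{eq:neg}
 \re\sum_{i,j}c_i\bar c_jf_jk_{ij}\le o(1).
\end{equation}
The left side equals $\sum v_iv_jJ(t_i,t_j)k_{ij}$, where $J$ is smooth and
symmetric and $J(t,t)=p(t)^2$. Thus $J(t,t')-p(t)p(t')$ vanishes to second order
on the diagonal. By \eqref{eq:upper}, \eqref{eq:lower} and \eqref{eq:bdd}, the
left side of \eqref{eq:neg} is at least $\epsilon\|pv\|_{-3/2}^2-C$. So
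$\|pv\|_{-3/2}$ is bounded. By \eqref{eq:curve} and \eqref{eq:upper}, we may then
replace $k_{ij}$ in \eqref{eq:neg} by $\varphi(t_i-t_j)$, at a cost $o(1)$.

Expand $\varphi$ in its absolutely convergent Fourier series. The left side of
\eqref{eq:neg} becomes
\[
 \re\sum_{l\in\mathbb Z}\widehat\varphi(l)\,m_l
 \bigl((2+\theta^2)\bar m_l-4\theta\bar m_{l+1}+2\bar m_{l+2}\bigr)+o(1).
\]
Finitely many terms contain one of $m_{-1},\dots,m_2$, and these tend to zero.
In the others put $u_j=m_{j+3}$, so that $m_{-2-j}=\bar u_j$. They add up to
$\mathcal H(u)$. Lemma~\ref{lem:hardy} now gives $\frac5{24}|m_3|^2\le o(1)$,
which contradicts \eqref{eq:mom}.
\end{proof}

\begin{corollary}[The Hessian minima]
Among stable realizations with two independent active Hessians, the least
number of sites is six and the least number of attractive sites is two. One
family attains both minima, and it activates both traceless Hessians.
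\end{corollary}
\begin{proof}
Combine Theorems~\ref{thm:signs}, \ref{thm:six} and \ref{thm:five}, using
$\kappa(H)\ge r(H)$.
\end{proof}

\end{document}
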